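\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\La}{\Lambda}
\newcommand{\nab}{\nu^{\rm ab}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Coherent State Transforms and Non-abelian Theta Functions in Genus One: a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Florentino, Mour\~ao and Nunes that Hall's coherent state transform for $SU(n)$, at time $1/(k+n)$, maps a canonical space of distributions unitarily onto the level $k$ non-abelian theta functions of an elliptic curve. The distributions are found by shifting Fourier coefficients, the image is identified by one dimension count, and unitarity reduces to a Gaussian integral. The same argument covers $SU(2)$.
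\end{abstract}

\tableofcontents

\section{Introduction}

The coherent state transform (CST) of a compact Lie group $K$, introduced by Hall in \cite{Ha}, solves the heat equation on $K$ and continues the solution analytically to $K_\C$. It is unitary for a heat kernel measure on $K_\C$. Florentino, Mour\~ao and Nunes applied it to distributions in order to construct theta functions, first on abelian varieties \cite{FMN1} and then on moduli spaces of vector bundles \cite{FMN2}.

Let $X_\tau=\C/(\Z\oplus\tau\Z)$, with $\tau$ in the upper half plane $\cT_1$. Let $\cM_n$ be the moduli space of semistable bundles on $X_\tau$ of rank $n$ and trivial determinant, and $L_\Theta$ the ample generator of its Picard group. The sections of $L_\Theta^k$ are the non-abelian theta functions of level $k$. They form the bundle of conformal blocks over $\cT_1$, whose hermitean structure in Chern--Simons theory involves $k+n$ in place of $k$ \cite{AdPW}.

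The main theorem of \cite{FMN2} derives this structure from the CST of $SU(n)$, $n\ge3$. It consists of Theorems 8, 9 and 10 of that paper. (Numbering and comparisons refer to the arXiv version.) One asks for the invariant distributions whose transform at time $t$ has a periodic norm density. Non-zero solutions exist exactly for $t=1/(k+n)$. They form a space $\cF_k$ independent of $\tau$, and the CST identifies $\cF_k$ unitarily with each fibre of the bundle of conformal blocks. See \cite{FMN3} for a survey and \cite{BFMN} for an application. We know of no other proof.

The proof in \cite{FMN2} uses Hall's isometry theorem, a theory of the CST on abelian varieties with arbitrary polarization, the classification of Weyl invariant line bundles on one such variety, and Looijenga's theorems \cite{L} on invariant and anti-invariant theta functions. We prove the full statement, as Theorems \ref{t1} and \ref{t2} below, without any of these. There are four steps.
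\begin{itemize}
\item[1)] Periodicity says that the Fourier coefficients are multiplied by a Weyl invariant character under a lattice of shifts. Three roots $\alpha,\beta,\alpha+\beta$ then force $1/t$ to be an integer and the character to be trivial. This replaces the classification of line bundles.
\item[2)] There are two explicit injections
\[
H^0(\cM_n,L_\Theta^k)\hookrightarrow\cH^+_{k,\tau}\hookrightarrow\cH^-_{k+n,\tau},
\]
where $\cH^\pm$ denote invariant and anti-invariant theta functions. Both ends have dimension $\binom{n+k-1}{k}$, so both maps are bijective. This one count replaces both appeals to \cite{L}.
\item[3)] The heat kernel measure is transferred to the eigenvalues by comparing the factorizations $ub$ and $ubu^{-1}$, with $u$ unitary and $b$ triangular. No formula for the heat kernel is needed.
\item[4)] Unitarity is a Gaussian integral, computed without choosing a basis of any lattice.
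\end{itemize}

The simplification comes mainly from steps 1 and 2; the individual tools are classical. The passage from class functions to anti-invariant heat flow is due to Fegan \cite{Fe} and is also the starting point of \cite{FMN2}. The basis of anti-invariant theta functions is that of \cite{L,KP}. The elliptic function with prescribed zeros used in step 2 is the standard coordinate on $\cM_n$ \cite[\S2.1]{FMW}, and it serves as a generating function for type $A$ invariants in \cite{Be}. Step 4 is the usual unfolding argument, carried out in coordinates in \cite{FMN1,FMN2}. The sources of step 3 are given in Remark \ref{r1}.

Section \ref{s2} treats the transform and the measure, and section \ref{s3} contains the dimension count. The main theorem is proved in section \ref{s4}. Subsection \ref{s43} deals with $SU(2)$, where the list of solutions in \cite{FMN2} needs a small correction.

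\section{Coherent State Transform for Class Distributions}\label{s2}

\subsection{Characters and Gaussians}

Let $n\ge2$, $K=SU(n)$ and $G=SL(n,\C)$. On $\h=\{v\in\C^n:\sum v_j=0\}$ we use the bilinear form $\ip{u}{v}=\sum u_jv_j$, and we write $v=x+iy$ with $x,y\in\h_\R$. The roots $\alpha_{ij}$ are given by $\ip{\alpha_{ij}}{v}=v_i-v_j$ and are positive for $i<j$. They generate $\La_R=\h\cap\Z^n$. Its dual is the weight lattice $\La_W$, and $\La_W^+$ is the set of dominant weights. The Weyl group is $W=S_n$, with sign $\epsilon$, and $\rho$ is half the sum of the positive roots.

Class functions on $G$ are viewed as functions on $\h$ through $e^{2\pi iv}={\rm diag}(e^{2\pi iv_j})$. With $e_\mu(v)=e^{2\pi i\ip{\mu}{v}}$, Weyl's formula for the character of the irreducible representation $R_\lambda$ reads
\begin{equation}\label{weyl}
\sigma\chi_\lambda=\sum_{w\in W}\epsilon(w)e_{w(\lambda+\rho)},\qquad
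\sigma=e_\rho\prod_{\alpha>0}(1-e_{-\alpha}).
\end{equation}
Let $\{X_j\}$ be an orthonormal basis of $Lie(K)$ for the form $-{\rm tr}(XY)$. Then $\Delta=\sum X_j^2$ acts in $R_\lambda$ by $-c_\lambda$, where $c_\lambda=\ip{\lambda}{\lambda+2\rho}$. For these facts see \cite{Kn}.

The $Ad$-invariant distributions on $K$ are the series
\[
\psi=\sum_{\lambda\in\La_W^+}a(\lambda+\rho)\chi_\lambda
\]
whose coefficients grow at most polynomially. The weights $\lambda+\rho$ represent the free $W$-orbits in $\La_W$, and every other orbit consists of points fixed by reflections. So $a$ extends uniquely to an anti-invariant function on $\La_W$, that is, one with $a(w\mu)=\epsilon(w)a(\mu)$. We call it the \emph{symbol} of $\psi$. Functions on $\La_W$ are always extended by zero to $\h_\R$.

Fix $t>0$ and $\tau\in\cT_1$, and put
\[
\tau_2={\rm Im}\,\tau,\qquad \kappa=1/t,\qquad s=t\tau_2 .
\]
The CST of $\psi$ is the analytic continuation of $e^{-\pi it\tau\Delta}\psi$, namely
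\[
C_t^\tau\psi=\sum_{\lambda\in\La_W^+}a(\lambda+\rho)e^{\pi it\tau c_\lambda}\chi_\lambda .
\]
On compact subsets of $G$ the characters grow at most exponentially in $|\lambda|$, so the sum is holomorphic on $G\times\cT_1$. Define
\[
E_\mu=e^{\pi it\tau|\mu|^2}e_\mu\quad(\mu\in\h_\R),\qquad F_a=\sum_{\mu\in\La_W}a(\mu)E_\mu .
\]
Since $c_\lambda=|\lambda+\rho|^2-|\rho|^2$, formula (\ref{weyl}) gives
\begin{equation}\label{fegan}
e^{\pi it\tau|\rho|^2}\,\sigma\,C_t^\tau\psi=F_a .
\end{equation}

The abelian heat kernel measure is $d\nab_s=\nab_s(y)\,dx\,dy$. Here $dx$ gives $\h_\R/\La_R$ volume one, $dy$ is Euclidean measure, and
\[
\nab_s(y)=(2/s)^{(n-1)/2}e^{-2\pi|y|^2/s}
\]
is a probability density. For $\alpha\in\La_R$ let
\begin{equation}\label{U}
(U_\alpha F)(v)=e^{\pi i\kappa\tau|\alpha|^2+2\pi i\kappa\ip{\alpha}{v}}F(v+\tau\alpha).
\end{equation}

\begin{lemma}\label{l1}
Let $a,a'$ be any functions on $\La_W$ for which $F_a,F_{a'}$ converge absolutely on $\h$, and let $\alpha\in\La_R$, $\eta\in\C$.
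\begin{itemize}
\item[a)] $U_\alpha F_a=\eta F_a$ if and only if $a(\mu-\kappa\alpha)=\eta\,a(\mu)$ for all $\mu\in\h_\R$.
\item[b)] $(\overline{F_a}F_{a'}\nab_s)(v+\tau\alpha)=(\overline{U_\alpha F_a}\;U_\alpha F_{a'}\;\nab_s)(v)$.
\item[c)] $\displaystyle\int_{\h_\R/\La_R}\overline{F_a}F_{a'}\,\nab_s(y)\,dx=\sum_{\mu\in\La_W}\overline{a(\mu)}a'(\mu)\,\nab_s(y+s\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
Completing the square gives
\[
U_\alpha E_\mu=E_{\mu+\kappa\alpha},\qquad |E_\mu(v)|^2\nab_s(y)=\nab_s(y+s\mu).
\]
The first identity gives a), because the coefficients of an absolutely convergent sum of distinct exponentials $e_\mu$, $\mu\in\h_\R$, are recovered as mean values over $\h_\R$. The factor in (\ref{U}) is $E_{\kappa\alpha}(v)$, so the second identity with $\mu=\kappa\alpha$ gives b). The second identity and Parseval's formula give c).
\end{proof}

\subsection{The Heat Kernel Measure and the Eigenvalues}

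The Laplacian of the symmetric space $K\backslash G$ is
\[
D\phi(g)=\sum_j\frac{d^2}{dr^2}\Big|_{r=0}\phi(e^{irX_j}g).
\]
Hall's averaged heat kernel measure $\nu_s$ \cite{Ha}, in the normalization of \cite{FMN2}, is the fundamental solution at the identity coset of $\partial_s=\frac\pi2D$, lifted to $G$. It is a probability measure with a $K$-bi-invariant density. Bounded solutions of the heat equation on a complete manifold with Ricci curvature bounded below are determined by their initial values \cite{Do}. Hence, for smooth bounded $\phi$ on $K\backslash G$ and $c\in\C$,
\begin{equation}\label{heat}
D\phi=c\phi\quad\Longrightarrow\quad\int_G\phi\,d\nu_s=e^{\pi sc/2}\phi(1).
\end{equation}

\begin{proposition}\label{p1}
Let $f$ be a Borel function on $G$ which depends only on the eigenvalues. If $f\ge0$, or if either side converges absolutely, then
\[
\int_Gf\,d\nu_s=\frac{e^{-2\pi s|\rho|^2}}{|W|}\int_{\h/\La_R}f\,|\sigma|^2\,d\nab_s .
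\]
\end{proposition}

\begin{proof}
We may assume $f\ge0$. Let $B\subset G$ be the upper triangular subgroup, and $\mathfrak b\subset\mathfrak g$ the Lie algebras. Applying Gram--Schmidt to the lower unitriangular matrices gives a submanifold $\Sigma\subset K$ which maps diffeomorphically onto the open cell of the flag variety $G/B$. Consider the maps $\Sigma\times B\to G$ given by
\[
m_0(u,b)=ub,\qquad m_1(u,b)=ubu^{-1}.
\]
The first is a diffeomorphism onto an open set of full measure. For $g=ub$ in this set, define $v(g)=x(g)+iy(g)\in\h/\La_R$ by letting $e^{2\pi iv(g)}$ be the diagonal of $b$. The second map covers almost every matrix $|W|$ times, since a generic matrix fixes exactly $n!$ flags, all in the open cell.

The differentials of $m_0$ and $m_1$ send a tangent vector $(uX,Yb)$ to
\[
u(X+Y)b\qquad\text{and}\qquad u(X-bXb^{-1}+Y)bu^{-1}.
\]
Here $Y\in\mathfrak b$, and $X$ runs over a real complement of $\mathfrak b$ in $\mathfrak g$. Haar measure on $G$ is bi-invariant, so the Jacobian of $m_1$ is that of $m_0$ multiplied by
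\[
\big|{\det}_\C(1-Ad_b\,|\,\mathfrak g/\mathfrak b)\big|^2=\prod_{i<j}|1-b_{jj}/b_{ii}|^2=|\sigma e_{-\rho}|^2(v(ub)).
\]
The density of $\nu_s$ has the same value at $ub$ and at $ubu^{-1}$. Changing variables by $m_1$, and back by $m_0$, we obtain
\begin{equation}\label{schur}
|W|\int_Gf\,d\nu_s=\int_G\big(f\,|\sigma e_{-\rho}|^2\big)(v(g))\,d\nu_s(g).
\end{equation}

It remains to find the law of $v(g)$ under $\nu_s$. Right multiplication by a diagonal element of $K$ preserves $\nu_s$ and $y(g)$ and translates $x(g)$. So $x(g)$ is uniform and independent of $y(g)$.

By Gram--Schmidt, $y$ extends to a smooth function on $K\backslash G$. Put $\phi_\lambda(g)=e^{-4\pi\ip{\lambda}{y(g)}}$ for $\lambda\in\h$. If $\lambda\in\La_W^+$, then $\phi_\lambda(g)=\|R_\lambda(g)\xi\|^2$ for a unit highest weight vector $\xi$. The operators $iR_\lambda(X_j)$ are hermitean and their squares add up to $c_\lambda$, so
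\[
D\phi_\lambda=4c_\lambda\phi_\lambda .
\]
At each $g$ the quotient $D\phi_\lambda/\phi_\lambda$ is a polynomial in $\lambda$. As $\La_W^+$ is Zariski dense, the identity holds for all $\lambda\in\h$. For $\lambda\in i\h_\R$ we have $|\phi_\lambda|=1$, and (\ref{heat}) and a Gaussian integral give
\[
\int_G\phi_\lambda\,d\nu_s=e^{2\pi sc_\lambda}=e^{-2\pi s|\rho|^2}\int_{\h_\R}e^{-4\pi\ip{\lambda+\rho}{y}}\nab_s(y)\,dy .
\]
A finite measure is determined by its Fourier transform. Hence $v(g)$ has law $e^{-2\pi s|\rho|^2}|e_\rho|^2d\nab_s$. Substitute this in (\ref{schur}).
\end{proof}

\begin{remark}\label{r1}
The formula is Proposition 7 of \cite{FMN2}. It is deduced there from the isometry theorem, which concerns only holomorphic functions. We need it for discontinuous $f$. According to \cite[\S3.3]{HL}, the journal version of \cite{FMN2} contains a proof in that generality. The proof above combines two known ideas. One is the relation between the Schur decomposition and Harish-Chandra's Abel transform, see \cite{KK} and the count of invariant flags in \cite{DS}. The other is that the Abel transform of the heat kernel is a Gaussian \cite{Ga}.
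\end{remark}

\section{Theta Functions and Vector Bundles on Elliptic Curves}\label{s3}

\subsection{Theta Functions on the Cartan Subalgebra}

Let $\kappa\ge0$ be an integer. A \emph{theta function of level $\kappa$} is an entire $\La_R$-periodic function on $\h$ fixed by all the operators (\ref{U}). Levels add under multiplication. We write $\cH^+_{\kappa,\tau}$ and $\cH^-_{\kappa,\tau}$ for the spaces of $W$-invariant and anti-invariant theta functions.

At level $0$ there are only constants. Let $\kappa\ge1$ and $t=1/\kappa$. By Laurent expansion, every entire periodic function is $F_a$ for a unique function $a$ on $\La_W$. By Lemma \ref{l1}a), the theta functions of level $\kappa$ are exactly the $F_a$ with $a$ periodic under $\kappa\La_R$. Moreover, $F_a$ is invariant or anti-invariant exactly when $a$ is.

These conditions on $a$ do not involve $\tau$. They trivialize the families $\cH^\pm_{\kappa,\tau}$, which are thus holomorphic vector bundles $\cH_\kappa^\pm$ over $\cT_1$. A section is holomorphic exactly when it is holomorphic in $(v,\tau)$. As in \cite{FMN2}, the \emph{bundle of conformal blocks} is $\cH_k=\cH_k^+$.

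Let $D_k=\{\gamma\in\La_W^+:\gamma_1-\gamma_n\le k\}$.

\begin{lemma}\label{l2}
Let $\kappa\ge1$ be an integer. The space of anti-invariant $\kappa\La_R$-periodic functions on $\La_W$ is zero if $\kappa<n$. If $\kappa=k+n$ with $k\ge0$, it has dimension $\binom{n+k-1}{k}$ and a basis $\{a_\gamma\}_{\gamma\in D_k}$, where
\[
a_\gamma\big(w(\gamma+\rho)+\kappa\alpha\big)=\epsilon(w)\qquad(w\in W,\ \alpha\in\La_R)
\]
and $a_\gamma=0$ elsewhere. The supports of the $a_\gamma$ are disjoint, and each consists of $|W|$ cosets of $\kappa\La_R$.
\end{lemma}

\begin{proof}
Each orbit of the affine Weyl group $W\ltimes\kappa\La_R$ meets the alcove $\mu_1\ge\dots\ge\mu_n\ge\mu_1-\kappa$ exactly once. Interior points have trivial stabilizer, and boundary points are fixed by a reflection \cite[Ch.~4]{Hu}. Our functions therefore vanish on the boundary and may be prescribed freely at the interior weights. These weights correspond bijectively to their lists of gaps
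\[
\mu_1-\mu_2,\ \dots,\ \mu_{n-1}-\mu_n,\ \kappa-(\mu_1-\mu_n),
\]
which are arbitrary lists of $n$ positive integers with sum $\kappa$. There are none if $\kappa<n$. If $\kappa=k+n$, subtracting $1$ from each gap leaves $n$ non-negative integers with sum $k$. These describe $\gamma=\mu-\rho\in D_k$, and there are $\binom{n+k-1}{k}$ such lists.
\end{proof}

Thus the functions $\theta^-_{\gamma+\rho,k+n}=F_{a_\gamma}$, $\gamma\in D_k$, formed with $t=1/(k+n)$, are a frame of $\cH^-_{k+n}$. In particular $\theta^-_{\rho,n}$ is a non-zero element of $\cH^-_{n,\tau}$ for every $\tau$.

\subsection{The Moduli Space and the Dimension Count}

Let $V=H^0(X_\tau,\mathcal O(n[0]))$, the $n$-dimensional space of elliptic functions with at most a pole of order $n$ at the origin. We recall the description of the moduli space due to Atiyah and Tu \cite{A,Tu}. Every point of $\cM_n$ is represented by a bundle $\bigoplus_j\mathcal O([v_j]-[0])$ with $v\in\h$. Sending it to the line of functions with divisor $\sum[v_j]-n[0]$ is an isomorphism $\cM_n\cong\mathbb P(V)$, under which $L_\Theta=\mathcal O(1)$. We use this only to identify $H^0(\cM_n,L_\Theta^k)$ with the homogeneous polynomials of degree $k$ on $V$.

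Jacobi's odd theta function $\vartheta$ is entire, has simple zeros exactly on $\Z\oplus\tau\Z$, and satisfies
\begin{equation}\label{jacobi}
\vartheta(z+p+q\tau)=(-1)^{p+q}e^{-\pi iq^2\tau-2\pi iqz}\vartheta(z)\qquad(p,q\in\Z).
\end{equation}
So $\vartheta(z-v_j)/\vartheta(z)$ has divisor $[v_j]-[0]$ and multipliers $1$ and $e^{2\pi iv_j}$ along the periods $1$ and $\tau$. As $\sum v_j=0$, the formula
\[
P(v)(z)=\prod_{j=1}^n\frac{\vartheta(z-v_j)}{\vartheta(z)}
\]
defines a holomorphic map $P:\h\to V\setminus\{0\}$. The line through $P(v)$ represents the flat bundle with holonomies $1$ and $e^{2\pi iv}$, which is the image of $e^{2\pi iv}$ under the Schottky map of \cite{FMN2}. The pull-back to $\h$ of a section $f$ of $L_\Theta^k$ is therefore $f\circ P$.

\begin{proposition}\label{p2}
For all $k\ge0$ and $\tau\in\cT_1$, the maps
\[
H^0(\cM_n,L_\Theta^k)\xrightarrow{\ f\mapsto f\circ P\ }\cH^+_{k,\tau}\xrightarrow{\ \theta\mapsto\theta^-_{\rho,n}\theta\ }\cH^-_{k+n,\tau}
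\]
are isomorphisms.
\end{proposition}

\begin{proof}
The map $P$ is symmetric in the $v_j$. The coordinates of $\alpha\in\La_R$ are integers with sum zero, so (\ref{jacobi}) gives
\[
P(v+\alpha)=P(v),\qquad P(v+\tau\alpha)=e^{-\pi i\tau|\alpha|^2-2\pi i\ip{\alpha}{v}}P(v).
\]
Hence $f\circ P\in\cH^+_{k,\tau}$. By Abel's theorem, every non-zero element of $V$ has divisor $\sum[v_j]-n[0]$ for some $v\in\h$, and so is a multiple of $P(v)$. The first map is therefore injective. The second is injective because $\theta^-_{\rho,n}\ne0$. The first space has dimension $\binom{n+k-1}{k}$, and by Lemma \ref{l2} so does the last.
\end{proof}

\section{CST and Non-abelian Theta Functions}\label{s4}

\subsection{The Periodicity Problem}

Let $\cF(t,\tau)$ be the set of $Ad$-invariant distributions $\psi$ on $K$ for which the function
\[
|C_t^\tau\psi|^2\,|\sigma|^2\,\nab_{t\tau_2}
\]
on $\h$ is $\tau\La_R$-periodic. Problem 1 of \cite{FMN2} asks when this set is non-zero.

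\begin{lemma}\label{l3}
A non-zero $\psi$ with symbol $a$ lies in $\cF(t,\tau)$ if and only if there is a function $\eta:\La_R\to U(1)$ with
\begin{equation}\label{shift}
a(\mu-\kappa\alpha)=\eta(\alpha)\,a(\mu)\qquad(\mu\in\h_\R,\ \alpha\in\La_R).
\end{equation}
In that case $\kappa\La_R\subset\La_W$, and $\eta$ is a $W$-invariant character.
\end{lemma}

\begin{proof}
By (\ref{fegan}) and Lemma \ref{l1}b), periodicity means that $|U_\alpha F_a|=|F_a|$ for all $\alpha$. Two entire functions with the same modulus differ by a constant factor in $U(1)$. By Lemma \ref{l1}a), periodicity is thus equivalent to (\ref{shift}).

Now fix $\mu$ with $a(\mu)\ne0$. By (\ref{shift}), both $\mu$ and $\mu-\kappa\alpha$ are weights, so $\kappa\alpha\in\La_W$. Applying (\ref{shift}) twice gives $\eta(\alpha+\beta)=\eta(\alpha)\eta(\beta)$. Replacing $(\mu,\alpha)$ by $(w\mu,w\alpha)$ gives $\eta(w\alpha)=\eta(\alpha)$.
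\end{proof}

For $k\ge0$, let $\cF_k$ be the space with basis
\[
\psi_{\gamma,k}=\sum_{\lambda\in\La_W^+}a_\gamma(\lambda+\rho)\chi_\lambda,\qquad\gamma\in D_k,
\]
where $a_\gamma$ is as in Lemma \ref{l2} with $\kappa=k+n$. These are the distributions $\psi_{\gamma,k}$ of \cite{FMN2}. We give $\cF_k$ the inner product which makes them orthonormal.

\begin{theorem}[{\cite[Theorem 8]{FMN2}}]\label{t1}
Let $n\ge3$ and $\tau\in\cT_1$. Then $\cF(t,\tau)\ne\{0\}$ if and only if $t=1/(k+n)$ for an integer $k\ge0$. In that case $\cF(t,\tau)=\cF_k$, a vector space independent of $\tau$ and of dimension $\binom{n+k-1}{k}$.
\end{theorem}

\begin{proof}
Let $0\ne\psi\in\cF(t,\tau)$, and apply Lemma \ref{l3} with $\alpha=\alpha_{12}$ and $\beta=\alpha_{23}$. Since $\kappa\alpha$ is a weight, $\kappa=-\ip{\kappa\alpha}{\beta}$ is an integer. All roots are conjugate under $W$, so $\eta$ takes a single value on them. Since $\alpha+\beta$ is a root, this value equals its square, and $\eta=1$. Thus the symbol is $\kappa\La_R$-periodic. Conversely, a periodic symbol satisfies (\ref{shift}). Lemma \ref{l2} finishes the proof.
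\end{proof}

\subsection{Unitarity}

Let $n\ge2$, $k\ge0$, $t=1/(k+n)$ and $\widetilde\cH_{k,\tau}=C_t^\tau(\cF_k)$. Choose a Borel fundamental domain $\h_0\subset\h$ for $\Gamma=W\ltimes(\La_R\oplus\tau\La_R)$. Let $G_0\subset G$ consist of the matrices which have the eigenvalues of $e^{2\pi iv}$ for some $v\in\h_0$, and put $M=\h/(\La_R\oplus\tau\La_R)$. The modified Hall inner product on $\widetilde\cH_{k,\tau}$, and the inner product of \cite{AdPW} on $\cH^+_{k,\tau}$, are
\[
\langle\!\langle\Psi,\Psi'\rangle\!\rangle=\int_{G_0}\overline\Psi\Psi'\,d\nu_s,\qquad
(\theta,\theta')=\frac1{|W|}\int_M\overline\theta\theta'\,|\theta^-_{\rho,n}|^2\,d\nab_s ,
\]
where $s=\tau_2/(k+n)$.

\begin{theorem}[{\cite[Theorems 9 and 10]{FMN2}}]\label{t2}
\mbox{}
\begin{itemize}
\item[a)] For every $\tau\in\cT_1$, the product $\langle\!\langle\cdot,\cdot\rangle\!\rangle$ is finite and independent of $\h_0$, and $C_t^\tau:\cF_k\to\widetilde\cH_{k,\tau}$ is unitary. In particular $\langle\!\langle C_t^\tau\psi,C_t^\tau\psi'\rangle\!\rangle$ does not depend on $\tau$.
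\item[b)] The spaces $\widetilde\cH_{k,\tau}$ form a holomorphic vector bundle over $\cT_1$, and
\[
\Phi_k(\Psi)=e^{\pi i\tau|\rho|^2/(k+n)}\,\frac{\sigma}{\theta^-_{\rho,n}}\,\Psi
\]
is a unitary isomorphism from it onto $\cH_k$, whose fibre is the pull-back of $H^0(\cM_n,L_\Theta^k)$. It sends the $C_t^\tau\psi_{\gamma,k}$ to the orthonormal frame $\theta^-_{\gamma+\rho,k+n}/\theta^-_{\rho,n}$, $\gamma\in D_k$.
\end{itemize}
\end{theorem}

\begin{proof}
a) Let $\psi,\psi'\in\cF_k$ have symbols $a,a'$. The functions $F_a,F_{a'}$ are anti-invariant theta functions of level $\kappa=k+n$. By Lemma \ref{l1}b), the continuous function $\overline{F_a}F_{a'}\nab_s$ is $\Gamma$-invariant. Apply Proposition \ref{p1} to $\overline{C_t^\tau\psi}\,C_t^\tau\psi'$ times the indicator function of $G_0$. With (\ref{fegan}) this gives
\begin{equation}\label{norm}
\langle\!\langle C_t^\tau\psi,C_t^\tau\psi'\rangle\!\rangle=\int_{\h_0}\overline{F_a}F_{a'}\,d\nab_s=\frac1{|W|}\int_M\overline{F_a}F_{a'}\,d\nab_s .
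\end{equation}
The last integral is over a compact torus and does not involve $\h_0$.

To integrate over $M$, we may let $x$ run over $\h_\R/\La_R$ and $y$ over a fundamental cell $A$ of $\tau_2\La_R$. By Lemma \ref{l1}c),
\[
\int_M\overline{F_a}F_{a'}\,d\nab_s=\sum_{\mu\in\La_W}\overline{a(\mu)}a'(\mu)\int_{A+s\mu}\nab_s(y)\,dy=\sum_{\mu\in\La_W/\kappa\La_R}\overline{a(\mu)}a'(\mu).
\]
The second equality holds because $s\kappa=\tau_2$, so that the sets $A+s\mu$ tile $\h_\R$ as $\mu$ runs over a coset of $\kappa\La_R$. For $a=a_\gamma$ and $a'=a_{\gamma'}$ the sum is $|W|\delta_{\gamma\gamma'}$ by Lemma \ref{l2}. So the $C_t^\tau\psi_{\gamma,k}$ are orthonormal.

b) The $C_t^\tau\psi_{\gamma,k}$ are independent and holomorphic in $\tau$, so they trivialize the family $\widetilde\cH_{k,\tau}$. By (\ref{fegan}), multiplication by $e^{\pi it\tau|\rho|^2}\sigma$ takes this frame to the frame $\theta^-_{\gamma+\rho,k+n}$ of $\cH^-_{k+n}$. Multiplication by $\theta^-_{\rho,n}$ is a holomorphic bundle map $\cH_k\to\cH^-_{k+n}$. It is an isomorphism by Proposition \ref{p2}, which also identifies the fibres of $\cH_k$. Hence $\Phi_k$ is an isomorphism of bundles. Finally, the right side of (\ref{norm}) is by definition $(\Phi_kC_t^\tau\psi,\Phi_kC_t^\tau\psi')$, so $\Phi_k$ is unitary.
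\end{proof}

\subsection{The Group $SU(2)$}\label{s43}

Theorem \ref{t2} already includes $n=2$. (For this group, \cite{FMN2} doubles the levels of theta functions on $\h$.) Only Theorem \ref{t1} changes. Identify $\La_W=\Z\rho$ with $\Z$, so that the positive root is $2$, and let $\delta_m$ be the indicator function of $m$.

\begin{theorem}\label{t3}
Let $n=2$. Then $\cF(t,\tau)\ne\{0\}$ if and only if $t=2/k'$ for an integer $k'\ge2$. In that case $\cF(t,\tau)$ is the union of two subspaces $\cF^\pm$, independent of $\tau$ and meeting only in $0$. They have bases with symbols
\[
\sum_{p\in\Z}(\pm1)^p\,(\delta_{m+k'p}-\delta_{-m-k'p}),
\]
where $m$ is an integer, $0<m<k'/2$ for $\cF^+$, and $0<m\le k'/2$ for $\cF^-$. If $k'=2k+4$, then $\cF^+=\cF_k$.
\end{theorem}

\begin{proof}
In Lemma \ref{l3}, the inclusion $\kappa\La_R\subset\La_W$ says that $k'=2\kappa$ is an integer, and $\eta(\alpha)=\eta(-\alpha)$ says that $\eta(\alpha)=\pm1$. So the symbols of the solutions are the odd functions on $\Z$ with $a(m+k')=\pm a(m)$. Such a function is determined by its values for $0<m<k'$, subject only to $a(k'-m)=\mp a(m)$. When $k'$ is even, this forces $a(k'/2)=0$ for the upper sign and leaves $a(k'/2)$ free for the lower sign.
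\end{proof}

\begin{remark}
This agrees with Theorem 11 of \cite{FMN2}, except that the element $m=k'/2$ of $\cF^-$ for even $k'$, and with it the value $k'=2$, is missing there. The cause is a sign. In the notation of that paper, the twisted theta functions satisfy $\theta^{(1/2)}_{m,k'}(-z)=-\theta^{(1/2)}_{k'-m,k'}(z)$. The spaces $\cF_k$ are not affected.
\end{remark}

\section{Comments and Conclusions}

In this proof the shift $k\to k+n$ is a bijection between two kinds of lists. The monomials of degree $k$ on $V$ are indexed by $n$ non-negative integers with sum $k$. The interior weights of the alcove are indexed by $n$ positive integers with sum $1/t$. Adding $1$ to each entry matches the two when $1/t=k+n$. The count is specific to $SU(n)$, as is the theorem of \cite{FMN2}, and it does not reprove Looijenga's results for other root systems.

Hall's isometry for class functions comes out as a consequence. Integrating Lemma \ref{l1}c) over all of $\h_\R$ and using Proposition \ref{p1} gives
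\[
\int_G|C_t^\tau\psi|^2\,d\nu_s=\frac1{|W|}\sum_{\mu\in\La_W}|a(\mu)|^2=\|\psi\|^2_{L^2(K)} .
\]
Theorem \ref{t2}a) is the same identity for periodic symbols, with the sum and the integral each restricted to one period.

\end{document}
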